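\documentclass[nosumlimits,twoside]{amsart}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\YD}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}

\title[Cocycle deformations by restriction]{A short proof of the cocycle
deformation theorem for Hopf algebras with a coalgebra projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bialgebra admitting an $H$-bilinear coalgebra projection onto a
sub-Hopf algebra $H$, and write $A\cong R\#_{\xi}H$. Ardizzoni, Beattie and
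Menini proved that restriction is a bijection from the $H$-bilinear cocycles
$\gamma$ for $A$ to the left $H$-linear cocycles $\upsilon$ for $R$, and that
$A^{\gamma}\cong R^{\upsilon}\#_{\xi_{\upsilon}}H$. We give a short proof of
both statements. They are read off from one identity, which compares the
comultiplications of $A^{\otimes n}$ and $R^{\otimes n}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a sub-Hopf algebra of a bialgebra $A$ over a field $K$, and let
$\pi:A\rightarrow H$ be an $H$-bilinear coalgebra map which is the identity on
$H$. When $\pi$ is multiplicative, Radford's theorem \cite{Rad} describes $A$
as a biproduct $R\#H$, with $R=A^{co\pi}$. For general $\pi$, the description
given in \cite{Scha} and \cite{AMS} is $A\cong R\#_{\xi}H$. Here $R$ is a
coalgebra in $\YD$ with a possibly nonassociative multiplication $m_R$, and
$\xi:R\otimes R\rightarrow H$ records the failure of $\pi$ to be
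multiplicative.

The main theorem of Ardizzoni, Beattie and Menini \cite[Theorems 4.10, 4.11
and Corollary 4.12]{ABM1} says how this description behaves under cocycle
deformation. It has two parts. First, restriction to $R\otimes R$ is a
bijection $Z_H^2(A,K)\rightarrow Z_H^2(R,K)$ between the appropriate sets of
cocycles. Second, if $\gamma$ restricts to $\upsilon$, then passing from $A$
to $A^{\gamma}$ replaces $m_R$ and $\xi$ by
\begin{equation*}
\upsilon\ast m_R\ast\upsilon^{-1}\qquad\text{and}\qquad
\upsilon\ast\xi\ast(H\otimes\upsilon^{-1})\rho_{R\otimes R}.
\end{equation*}
In \cite{ABM1} the first part is proved by expanding each side of the cocycle
equation on three arbitrary elements of $R\#_{\xi}H$. Separate calculations
deal with convolution products, with inverses, and with the two formulas
above.

Our purpose is to give a proof without these expansions. The cocycle equation
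and the multiplication of $A^{\gamma}$ are both written in terms of
convolution products, so it is enough to know how a convolution product
restricts from $A^{\otimes n}$ to $R^{\otimes n}$. Although $R$ is in general
not a subcoalgebra of $A$, the answer is simple. For $z\in R^{\otimes n}$,
\begin{equation*}
z_{(1)}\otimes z_{(2)}=z^{(1)}z^{(2)}_{\co{-1}}\otimes z^{(2)}_{\co{0}}
\qquad\text{in }(A\otimes_H\cdots\otimes_HA)\otimes A^{\otimes n}.
\end{equation*}
The verification of this identity takes three lines, and it is the only place
where we expand a braided comultiplication. The case $n=3$ matches the two
cocycle equations factor by factor, and the case $n=2$ gives the two
deformation formulas.

The closest earlier argument is due to Grunenfelder \cite[proof of Lemma
1.1]{Gr}, who considers a Radford biproduct. He identifies $R^{\otimes n}$
with $A\otimes_H\cdots\otimes_HA\otimes_HK$, notes that the resulting
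projections $A^{\otimes n}\rightarrow R^{\otimes n}$ are coalgebra maps, and
compares the cocycle equations by pulling back along them. That
identification, and the idea of comparing the equations one factor at a time,
are taken from his work. He does not treat nontrivial $\xi$ or the deformation
formulas, and the map $\pi m_A$ which defines $\xi$ is not such a pullback.
What we add is to restrict instead of pulling back, and to retain the right
action of $H$. One identity then covers both parts of the theorem, for every
$\xi$. The identity itself reflects the monoidal equivalence between Hopf
bimodules and Yetter-Drinfeld modules \cite{SchaYD}, although we do not use
that equivalence. For biproducts, the extension of cocycles from $R$ to $A$
is also studied in \cite[Section 4]{CP} and \cite[Lemma 3.13]{AG}. A
comparison of the cohomology of $A$ and of $(R,\xi)$, and a version of the
deformation theorem for a gauge transformation, appear in \cite{ABM2}, where
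$H$ has an ad-invariant integral.

Section \ref{sec: prelim} contains the definitions and the two results that
we quote: the structure theorem $A\cong R\#_{\xi}H$, and the fact that
$A^{\gamma}$ is a bialgebra. Both are needed to formulate the theorem, and
both are quoted in \cite{ABM1} as well. No result proved in \cite{ABM1},
\cite{ABM2} or \cite{Gr} is assumed. The identity above is proved in Section
\ref{sec: restriction}, and the theorem is deduced in Section
\ref{sec: main}.

Throughout, $H$ is an arbitrary Hopf algebra, with antipode $S$. The argument
makes no use of the characteristic of $K$ or of any finiteness condition.

\section{Preliminaries}\label{sec: prelim}

We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ in an ordinary coalgebra and refer
to \cite{Mo} for general background. A \emph{form} is a linear map with values
in $K$. If $f,g$ are linear maps on a coalgebra, then
$(f\ast g)(a)=f(a_{(1)})g(a_{(2)})$. This notation is used when $f$ and $g$
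take values in the same algebra, and also when one of them is a form.

\subsection{Yetter-Drinfeld coalgebras}

The action and coaction of $H$ on an object of $\YD$ are written $h\cdot x$
and $\rho(x)=x_{\co{-1}}\otimes x_{\co{0}}$, and they are diagonal on tensor
products. For a coalgebra in $\YD$ we write $\Delta(x)=x^{(1)}\otimes
x^{(2)}$. The tensor product of two such coalgebras is again one, with
\begin{equation}\label{eq: braided}
\Delta(x\otimes y)=\bigl(x^{(1)}\otimes x^{(2)}_{\co{-1}}\cdot y^{(1)}\bigr)
\otimes\bigl(x^{(2)}_{\co{0}}\otimes y^{(2)}\bigr).
\end{equation}
For a coalgebra $R$ in $\YD$, the powers $R^{\otimes n}$ always carry this
structure. Following \cite{ABM1}, for a form $\alpha$ on $R^{\otimes n}$ and a
map $\xi:R\otimes R\rightarrow H$ we define
$\Psi(\alpha):R^{\otimes n}\rightarrow H$ and
$\Phi(\xi):R^{\otimes 3}\rightarrow R^{\otimes 3}$ by
\begin{equation*}
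\Psi(\alpha)(x)=x_{\co{-1}}\alpha(x_{\co{0}}),\qquad
\Phi(\xi)(z\otimes t)=z^{(1)}\otimes\xi(z^{(2)})\cdot t,
\end{equation*}
where $x\in R^{\otimes n}$, $z\in R\otimes R$ and $t\in R$.

\subsection{Splitting data and pre-bialgebras with cocycle}

\begin{definition}
A \textbf{splitting datum} $(A,H,\pi,\sigma)$ is given by a bialgebra map
$\sigma:H\rightarrow A$ and an $H$-bilinear coalgebra map $\pi:A\rightarrow H$
with $\pi\sigma=\mathrm{Id}_H$. We identify $H$ with $\sigma(H)$.
\end{definition}

The axioms in the next definition are listed for completeness. They enter our
argument only through Theorem \ref{te: structure}.

\begin{definition}[\cite{AMS,AMStu}]
A \textbf{pre-bialgebra with cocycle} $(R,\xi)$ consists of a coalgebra $R$ in
$\YD$, an invariant and coinvariant grouplike element $1_R$, a left $H$-linear
coalgebra map $m_R:R\otimes R\rightarrow R$ with unit $1_R$, and a map
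$\xi:R\otimes R\rightarrow H$ which is left $H$-linear for the adjoint action
on $H$. One requires, for $r,s,t\in R$, $z=r\otimes s$ and $w=s\otimes t$,
\begin{gather*}
\varepsilon_H\xi=\varepsilon_{R\otimes R},\qquad
\xi(r\otimes 1_R)=\xi(1_R\otimes r)=\varepsilon_R(r)1_H,\\
\Delta_H\xi(z)=\xi(z^{(1)})z^{(2)}_{\co{-1}}\otimes\xi(z^{(2)}_{\co{0}}),\\
m_R(z^{(1)})_{\co{-1}}\xi(z^{(2)})\otimes m_R(z^{(1)})_{\co{0}}
=\xi(z^{(1)})z^{(2)}_{\co{-1}}\otimes m_R(z^{(2)}_{\co{0}}),\\
m_R(R\otimes m_R)=m_R(m_R\otimes R)\Phi(\xi),\\
\xi\bigl(r\otimes m_R(w^{(1)})\bigr)\xi(w^{(2)})
=\xi\bigl(m_R(z^{(1)})\otimes\xi(z^{(2)})_{(1)}\cdot t\bigr)
\xi(z^{(2)})_{(2)}.
\end{gather*}
The space $R\otimes H$ is then denoted $R\#_{\xi}H$ when it has unit
$1_R\#1_H$, counit $\varepsilon_R\otimes\varepsilon_H$, and
\begin{align*}
\Delta(r\#h)&=\bigl(r^{(1)}\#r^{(2)}_{\co{-1}}h_{(1)}\bigr)\otimes
\bigl(r^{(2)}_{\co{0}}\#h_{(2)}\bigr),\\
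(r\#h)(s\#k)&=\bigl[(m_R\otimes\xi)\Delta_{R\otimes R}
(r\otimes h_{(1)}\cdot s)\bigr]h_{(2)}k,
\end{align*}
where $h_{(2)}k$ multiplies the tensorand $H$ on the right.
\end{definition}

\begin{theorem}[{\cite[6.1]{Scha}, \cite[Theorems 3.62 and 3.64]{AMS}}]
\label{te: structure}
\leavevmode
\begin{itemize}
\item[(i)] Given a splitting datum $(A,H,\pi,\sigma)$, put
\begin{equation*}
R=\{a\in A\mid a_{(1)}\otimes\pi(a_{(2)})=a\otimes 1\},\qquad
\tau(a)=a_{(1)}S\pi(a_{(2)})\in R.
\end{equation*}
With the unit and counit of $A$, the formulas
\begin{gather*}
h\cdot r=h_{(1)}rS(h_{(2)}),\qquad\rho(r)=\pi(r_{(1)})\otimes r_{(2)},\qquad
\Delta_R(r)=\tau(r_{(1)})\otimes r_{(2)},\\
m_R(r\otimes s)=\tau(rs),\qquad\xi(r\otimes s)=\pi(rs)
\end{gather*}
define a pre-bialgebra with cocycle $(R,\xi)$, said to be associated to the
datum. The map $R\#_{\xi}H\rightarrow A$, $r\#h\mapsto rh$, is a bialgebra
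isomorphism.
\item[(ii)] For any pre-bialgebra with cocycle $(R,\xi)$, the bialgebra axioms
hold in $R\#_{\xi}H$, and the maps $\sigma(h)=1_R\#h$ and
$\pi(r\#h)=\varepsilon_R(r)h$ give a splitting datum. Its associated
pre-bialgebra with cocycle is $(R,\xi)$, once $r$ is identified with $r\#1_H$.
\end{itemize}
\end{theorem}

From now on we fix a splitting datum $(A,H,\pi,\sigma)$ with associated pair
$(R,\xi)$. By (ii), this includes the case $A=R\#_{\xi}H$ for any $(R,\xi)$.
Juxtaposition always means multiplication in $A$. By (i), for $r,s\in R$,
$h\in H$ and $z=r\otimes s$ we have
\begin{gather}
hr=(h_{(1)}\cdot r)h_{(2)},\qquad
\Delta_A(r)=r^{(1)}r^{(2)}_{\co{-1}}\otimes r^{(2)}_{\co{0}},
\label{eq: rules1}\\
\tau(rh)=r\varepsilon(h),\qquad rs=m_R(z^{(1)})\xi(z^{(2)}).
\label{eq: rules2}
\end{gather}

\subsection{Cocycles}

A \textbf{cocycle for $A$} is a convolution invertible form $\gamma$ on
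$A\otimes A$ such that $\gamma(1\otimes-)=\gamma(-\otimes 1)=\varepsilon_A$
and
\begin{equation}\label{eq: cocycleA}
(\varepsilon_A\otimes\gamma)\ast\gamma(A\otimes m_A)
=(\gamma\otimes\varepsilon_A)\ast\gamma(m_A\otimes A).
\end{equation}
By \cite[Theorem 1.6]{Doi}, the coalgebra $A$ with the same unit and with
multiplication $m_{A^{\gamma}}=\gamma\ast m_A\ast\gamma^{-1}$ is then a
bialgebra $A^{\gamma}$. We write $Z_H^2(A,K)$ for the set of cocycles which
are $H$-bilinear, that is,
$\gamma(ha\otimes bk)=\varepsilon(h)\gamma(a\otimes b)\varepsilon(k)$ for
$a,b\in A$ and $h,k\in H$.

A \textbf{cocycle for $(R,\xi)$} \cite[Definition 4.7]{ABM1} is a convolution
invertible form $\upsilon$ on $R\otimes R$ such that
$\upsilon(1\otimes-)=\upsilon(-\otimes 1)=\varepsilon_R$ and
\begin{equation}\label{eq: cocycleR}
(\varepsilon_R\otimes\upsilon)\ast\upsilon(R\otimes m_R)
=(\upsilon\otimes\varepsilon_R)\ast
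\bigl[\upsilon(m_R\otimes R)\Phi(\xi)\bigr].
\end{equation}
The set of left $H$-linear ones is $Z_H^2(R,K)$. For such $\upsilon$, let
$R^{\upsilon}$ be the coalgebra $R$ in $\YD$, with the same unit, and set
\begin{equation}\label{eq: twisted}
m_{R^{\upsilon}}=\upsilon\ast m_R\ast\upsilon^{-1},\qquad
\xi_{\upsilon}=\upsilon\ast\xi\ast\Psi(\upsilon^{-1}).
\end{equation}

\section{Restriction from \texorpdfstring{$A$ to $R$}{A to R}}
\label{sec: restriction}

For $n\geq 1$, give $A^{\otimes n}$ the ordinary tensor product coalgebra
structure. Let $T_n=A\otimes_H\cdots\otimes_HA$, with $n$ factors, and write
$[x]$ for the image of $x\in A^{\otimes n}$ in $T_n$. On both spaces, $H$ acts
on the left through the first factor and on the right through the last. If $f$
is a linear map on $A^{\otimes n}$, then $f|_R$ denotes its restriction to the
subspace $R^{\otimes n}$.

\begin{definition}
A linear map on $A^{\otimes n}$ is \textbf{balanced} if it factors through
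$T_n$, and \textbf{reduced} if it factors through $T_n\otimes_HK$. Thus a
reduced map is a balanced map $f$ with $f(xh)=f(x)\varepsilon(h)$.
\end{definition}

\begin{lemma}\label{lem: key}
For $z\in R^{\otimes n}$, the following holds in $T_n\otimes A^{\otimes n}$:
\begin{equation}\label{eq: key}
[z_{(1)}]\otimes z_{(2)}=[z^{(1)}]z^{(2)}_{\co{-1}}\otimes z^{(2)}_{\co{0}}.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=1$ is in \eqref{eq: rules1}. Let $z=x\otimes r$ with
$x\in R^{\otimes(n-1)}$ and $r\in R$. By induction,
\begin{align*}
[z_{(1)}]\otimes z_{(2)}
&=\bigl([x^{(1)}]x^{(2)}_{\co{-1}}\otimes_Hr^{(1)}r^{(2)}_{\co{-1}}\bigr)
\otimes\bigl(x^{(2)}_{\co{0}}\otimes r^{(2)}_{\co{0}}\bigr)\\
&\overset{\eqref{eq: rules1}}{=}
\bigl([x^{(1)}]\otimes_H(x^{(2)}_{\co{-2}}\cdot r^{(1)})\,
x^{(2)}_{\co{-1}}r^{(2)}_{\co{-1}}\bigr)
\otimes\bigl(x^{(2)}_{\co{0}}\otimes r^{(2)}_{\co{0}}\bigr)\\
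&\overset{\eqref{eq: braided}}{=}
[z^{(1)}]z^{(2)}_{\co{-1}}\otimes z^{(2)}_{\co{0}}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{co: rules}
Let $f,g$ be linear maps on $A^{\otimes n}$, at least one of which is a form.
\begin{itemize}
\item[(i)] If $f$ is reduced, then $(f\ast g)|_R=f|_R\ast g|_R$.
\item[(ii)] If $f:A^{\otimes n}\rightarrow H$ is balanced and right $H$-linear
and $g$ is a form, then $(f\ast g)|_R=f|_R\ast\Psi(g|_R)$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply $f\otimes g$ to \eqref{eq: key}. The value of $f$ on
$z^{(1)}z^{(2)}_{\co{-1}}$ is $f(z^{(1)})\varepsilon(z^{(2)}_{\co{-1}})$ in
case (i) and $f(z^{(1)})z^{(2)}_{\co{-1}}$ in case (ii).
\end{proof}

\begin{proposition}\label{pr: iso}
The reduced forms make up a subalgebra of $\Hom(A^{\otimes n},K)$ which is
closed under convolution inverses. Restriction is an algebra isomorphism from
this subalgebra onto $\Hom(R^{\otimes n},K)$, and a reduced form is left
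$H$-linear if and only if its restriction is.
\end{proposition}

\begin{proof}
A form $f$ is reduced exactly when
\begin{equation*}
f(a_1h_1\otimes\cdots\otimes a_nh_n)
=f(a_1\otimes h_1a_2\otimes\cdots\otimes h_{n-1}a_n)\varepsilon(h_n)
\end{equation*}
for all $a_i\in A$, $h_i\in H$. This says that $fF=fG$ for two fixed coalgebra
maps $F,G:(A\otimes H)^{\otimes n}\rightarrow A^{\otimes n}$. Composition with
a coalgebra map preserves convolution products, units and inverses, which
gives the first statement.

Since $A\cong R\otimes H$ as a right $H$-module, the map
$R\otimes M\rightarrow A\otimes_HM$, $r\otimes m\mapsto r\otimes_Hm$, is
bijective for every left $H$-module $M$. By \eqref{eq: rules1} it is left
$H$-linear for the diagonal action on $R\otimes M$. Starting with $M=K$ and
repeating, we see that the inclusion $R^{\otimes n}\subseteq A^{\otimes n}$
induces an isomorphism of left $H$-modules
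$R^{\otimes n}\cong T_n\otimes_HK$. So restriction is bijective on reduced
forms, and it preserves and reflects left $H$-linearity. It sends the counit
to the counit, and it is multiplicative by Corollary \ref{co: rules}(i).
\end{proof}

For $n=2$, the reduced form $\upsilon_A$ with restriction $\upsilon$ is given,
in view of \eqref{eq: rules1}, by
\begin{equation}\label{eq: extension}
\upsilon_A(rh\otimes sk)=\upsilon(r\otimes h\cdot s)\varepsilon(k),
\qquad r,s\in R,\ h,k\in H.
\end{equation}

\section{Deformations of a splitting datum}\label{sec: main}

We begin with an observation from \cite[Lemma 4.5]{ABM1}. Let
$\gamma\in Z_H^2(A,K)$. Since $\gamma$ is normalized and $H$-bilinear,
\begin{equation}\label{eq: trivial}
\gamma=\varepsilon_{A\otimes A}\quad\text{on the subcoalgebras }
H\otimes A\text{ and }A\otimes H.
\end{equation}
Hence \eqref{eq: cocycleA}, evaluated at $a\otimes h\otimes b$ with $h\in H$,
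reads $\gamma(a\otimes hb)=\gamma(ah\otimes b)$. Therefore $Z_H^2(A,K)$ is the
set of those cocycles for $A$ which are reduced and left $H$-linear.

\begin{theorem}[{\cite[Theorem 4.10]{ABM1}}]\label{te: bijection}
The map $\gamma\mapsto\gamma|_R$ is a bijection from $Z_H^2(A,K)$ to
$Z_H^2(R,K)$, with inverse $\upsilon\mapsto\upsilon_A$.
\end{theorem}

\begin{proof}
Let $\gamma$ be any reduced left $H$-linear form on $A\otimes A$ and put
$\upsilon=\gamma|_R$. By Proposition \ref{pr: iso}, it is enough to show that
$\gamma$ is a cocycle if and only if $\upsilon$ is. That proposition also
shows that $\gamma$ is invertible if and only if $\upsilon$ is. The forms
$\gamma(1\otimes-)$ and $\gamma(-\otimes 1)$ on $A$ are reduced, so they equal
$\varepsilon_A$ if and only if their restrictions equal $\varepsilon_R$.

Now $\varepsilon_A$, $\gamma$ and $m_A$ induce $H$-bimodule maps
$T_1\rightarrow K$, $T_2\rightarrow K$ and $T_2\rightarrow T_1$. Thus all four
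factors in \eqref{eq: cocycleA} are reduced forms on $A^{\otimes 3}$. The
forms $\varepsilon_A\otimes\gamma$ and $\gamma\otimes\varepsilon_A$ restrict
to $\varepsilon_R\otimes\upsilon$ and $\upsilon\otimes\varepsilon_R$. For the
other two, let $r,s,t\in R$ and $z=r\otimes s$. By \eqref{eq: rules2} and
\eqref{eq: extension},
\begin{align*}
\gamma(r\otimes st)&=\upsilon\bigl(r\otimes\tau(st)\bigr)
=\upsilon\bigl(r\otimes m_R(s\otimes t)\bigr),\\
\gamma(rs\otimes t)&=\gamma\bigl(m_R(z^{(1)})\xi(z^{(2)})\otimes t\bigr)
=\upsilon\bigl(m_R(z^{(1)})\otimes\xi(z^{(2)})\cdot t\bigr).
\end{align*}
So the four factors of \eqref{eq: cocycleA} restrict to the four factors of
\eqref{eq: cocycleR}. By Proposition \ref{pr: iso} with $n=3$, the two
equations are equivalent.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.11 and Corollary 4.12]{ABM1}}]
\label{te: deformation}
Let $\gamma\in Z_H^2(A,K)$ and $\upsilon=\gamma|_R$. Then
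$(A^{\gamma},H,\pi,\sigma)$ is a splitting datum, and its associated
pre-bialgebra with cocycle is $(R^{\upsilon},\xi_{\upsilon})$. The map
\begin{equation*}
R^{\upsilon}\#_{\xi_{\upsilon}}H\rightarrow A^{\gamma},\qquad r\#h\mapsto rh,
\end{equation*}
is a bialgebra isomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq: trivial}, $\gamma^{-1}$ is also the counit on $H\otimes A$ and
on $A\otimes H$, so $m_{A^{\gamma}}=m_A$ on these subcoalgebras. Thus $A$ and
$A^{\gamma}$ have the same unit, the same coalgebra structure and the same
$H$-bimodule structure. It follows that $(A^{\gamma},H,\pi,\sigma)$ is a
splitting datum, and that Theorem \ref{te: structure}(i) assigns to it the
same coalgebra $R$ in $\YD$, the same map $\tau$ and the same map
$r\#h\mapsto rh$.

The new multiplication and cocycle on $R$ are the restrictions of
$\tau m_{A^{\gamma}}$ and $\pi m_{A^{\gamma}}$. The maps $\gamma$ and
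$\tau m_A$ are reduced, while $\pi m_A$ is balanced and right $H$-linear.
Also $\gamma^{-1}|_R=\upsilon^{-1}$ by Proposition \ref{pr: iso}. Hence
Corollary \ref{co: rules} gives
\begin{align*}
(\tau m_{A^{\gamma}})|_R&=(\gamma\ast\tau m_A\ast\gamma^{-1})|_R
=\upsilon\ast(\tau m_A\ast\gamma^{-1})|_R
=\upsilon\ast m_R\ast\upsilon^{-1},\\
(\pi m_{A^{\gamma}})|_R&=(\gamma\ast\pi m_A\ast\gamma^{-1})|_R
=\upsilon\ast(\pi m_A\ast\gamma^{-1})|_R
=\upsilon\ast\xi\ast\Psi(\upsilon^{-1}).
\end{align*}
These are the maps \eqref{eq: twisted}, and Theorem \ref{te: structure}(i)
for $A^{\gamma}$ yields the remaining assertions.
\end{proof}

\begin{corollary}
Let $(R,\xi)$ be any pre-bialgebra with cocycle and let $A=R\#_{\xi}H$. For
every $\upsilon\in Z_H^2(R,K)$, the pair $(R^{\upsilon},\xi_{\upsilon})$ is a
pre-bialgebra with cocycle, and
\begin{equation*}
(R\#_{\xi}H)^{\upsilon_A}=R^{\upsilon}\#_{\xi_{\upsilon}}H
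\end{equation*}
as bialgebra structures on $R\otimes H$. Every deformation of $R\#_{\xi}H$ by
an $H$-bilinear cocycle has this form.
\end{corollary}

\begin{proof}
Apply Theorems \ref{te: bijection} and \ref{te: deformation} to the splitting
datum of Theorem \ref{te: structure}(ii). For this datum the map
$r\#h\mapsto rh$ is the identity of $R\otimes H$.
\end{proof}

\begin{remark}
The proof shows why the two formulas in \eqref{eq: twisted} differ. The only
discrepancy between the two comultiplications in \eqref{eq: key} is the factor
$z^{(2)}_{\co{-1}}$. The map $\tau m_A$ discards this factor, whereas
$\pi m_A$ keeps it, and this turns $\upsilon^{-1}$ into
$\Psi(\upsilon^{-1})$. \qed
\end{remark}

\end{document}
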